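\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cE{{\mathcal E}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cV{{\mathcal V}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\st}{\,|\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Div}{div}

\title[The square root problem for monotone operators]{The square root problem for maximal monotone operators with applications to variational inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We show that the domain of the fractional power $A^s$ of a nonlinear maximal monotone operator lies between the real interpolation sets with indices $(s,\frac{2}{1+s})$ and $(s,\frac2s)$, and that both indices are optimal. We then solve Kato's square root problem for obstacle problems and other variational inequalities with real, nonsymmetric, measurable coefficients, and we deduce maximal regularity for the parabolic problem.
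\end{abstract}

\maketitle

\section{Introduction}

Domains of fractional powers of accretive operators have been studied since the work of Kato \cite{Ka61} and Lions \cite{Li62}. Two results govern the linear theory. The first one, due to Lions, says that every linear $m$-accretive operator $A$ on a Hilbert space $H$ satisfies
\begin{equation}\label{eq.lions}
\dom A^s=(H,\dom A)_{s,2}\qquad(0<s<1).
\end{equation}
The second one is the solution of Kato's square root problem by Auscher, Hofmann, Lacey, McIntosh \& Tchamitchian \cite{AHLMT02}. If $A=1-\Div a\nabla$ is an elliptic operator on $\R^n$ with bounded, measurable coefficients, then
\begin{equation}\label{eq.kato}
\dom A^{1/2}=H^1(\R^n).
\end{equation}
The corresponding identity for abstract nonsymmetric forms is false (McIntosh \cite{Mc72}). Boundary conditions and potentials have therefore been treated case by case; see, for example, Auscher \& Tchamitchian \cite{AuTc03}, Bechtel, Egert \& Haller-Dintelmann \cite{BEH20}, Bailey \cite{Ba20} and Bechtel \& Ros\'en \cite{BeRo26}.

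Both sides of \eqref{eq.lions} have had a meaning for nonlinear maximal monotone operators for some fifty years, at least for $s=\frac12$. Barbu \cite{Ba72} and H. Brezis \cite{Br72} defined the square root of $A$ through the bounded solutions of $w''\in Aw$ on the half-line, and Hauer, He \& Liu \cite{HHL19} extended the construction to all $s\in(0,1)$. Interpolation sets $\mathcal B_{s,q}$ between $\dom A$ and its closure were introduced by D. Brezis \cite{DBr73}; a general theory is given in Chill, Sharma \& Srivastava \cite{CSS22}. If $A$ is the subgradient of a convex function, then $\dom A^{1/2}$ and $\mathcal B_{1/2,2}$ both coincide with the effective domain of this function. This is the counterpart of the elementary selfadjoint case. To our knowledge, it has remained open what becomes of \eqref{eq.lions} for general nonlinear operators, and what becomes of \eqref{eq.kato} for nonsymmetric variational inequalities.

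In this article, we answer both questions. We first prove that
\[
\mathcal B_{s,\frac{2}{1+s}}\subseteq\dom A^s\subseteq\mathcal B_{s,\frac2s}
\]
for every maximal monotone operator which has a zero (Theorem \ref{thm.incl}), and that neither of the two indices can be improved (Theorem \ref{thm.opt}). For the square root, the optimal indices are $\frac43$ and $4$. In particular, each of the two inclusions in \eqref{eq.lions} fails in general, for every $s$.

We then consider operators of the form $A=1-\Div a\nabla+\partial\varphi$. Here $a$ is real and measurable but not necessarily symmetric, and $\varphi$ is a convex function of order zero, for instance the indicator function of a set defined by arbitrarily irregular obstacles. For these operators, both linear results survive: we show that
\[
\dom A^{1/2}=\mathcal B_{1/2,2}=\{u\in H^1\st\varphi(u)<\infty\},
\]
with estimates which are uniform in $\varphi$ (Theorem \ref{thm.kato}). The proof takes the case $\varphi=0$ as given. It uses Gaussian bounds in order to turn solutions of a symmetric problem into barriers for the nonsymmetric one, and it replaces the duality argument of the linear theory by an inequality for monotone families of subsolutions. Finally, we deduce that H. Brezis' maximal $L^2$-regularity theorem holds for the associated parabolic variational inequalities, although they are not gradient systems.

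\section{Interpolation functions and fractional powers}

Throughout, $H$ is a real Hilbert space with norm $\|\cdot\|$, and $A\subseteq H\times H$ is a maximal monotone operator such that $0\in Ax_*$ for some $x_*\in H$. We write $J_t=(I+tA)^{-1}$, and we refer to \cite{Br73} for the standard theory. The symbols $\lesssim$ and $\approx$ denote estimates up to constants. In this section, these constants depend only on the indices $s$ and $q$.

\subsection{Interpolation functions}

For $x\in H$, $t>0$, $s\in(0,1)$ and $q\in[1,\infty)$ we put
\begin{gather*}
K(x,t):=\inf\{\|x-v\|+t\|h\|\st(v,h)\in A\},\\
\cN_{s,q}(x):=\Big(\int_0^\infty\big(t^{-s}\|x-J_tx\|\big)^q\,\frac{\mathrm dt}{t}\Big)^{1/q},
\end{gather*}
and $\mathcal B_{s,q}:=\{x\in H\st\cN_{s,q}(x)<\infty\}$. This set is contained in $\overline{\dom A}$. Only small $t$ matter in its definition, because $\|x-J_tx\|\le2\|x-x_*\|$. By \cite[Theorem 4.1]{CSS22} and its proof, for $x\in\overline{\dom A}$ the function $t\mapsto J_tx$ is locally Lipschitz continuous on $(0,\infty)$, and
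\begin{equation}\label{eq.KJ}
\tfrac12K(x,t)\le\|x-J_tx\|\le2K(x,t),\qquad\Big\|\frac{\mathrm d}{\mathrm dt}J_tx\Big\|\le\frac{\|x-J_tx\|}{t}.
\end{equation}
The function $K(x,t)$ is nondecreasing in $t$, and $K(x,t)/t$ is nonincreasing. This has two consequences. First, if $1<c_1\le t_{j+1}/t_j\le c_2$ for all $j\in\Z$, then
\begin{equation}\label{eq.discrete}
\cN_{s,q}(x)^q\approx\sum_{j\in\Z}\big(t_j^{-s}\|x-J_{t_j}x\|\big)^q,
\end{equation}
with constants depending also on $c_1$, $c_2$. Second, $K(J_\lambda x,t)\le K(x,t)+\|x-J_\lambda x\|\le3K(x,t)$ for $t\ge\lambda$, and $K(J_\lambda x,t)\le\frac t\lambda\|x-J_\lambda x\|\le2K(x,t)$ for $t\le\lambda$. Hence,
\begin{equation}\label{eq.approx}
\cN_{s,q}(J_\lambda x)\lesssim\cN_{s,q}(x)\qquad(\lambda>0).
\end{equation}

\subsection{Fractional powers}

Let $s\in(0,1)$ and $\sigma:=\frac1s-1$. We use the following facts from \cite[Theorem 1.1]{HHL19}, written in the variable $z$ of that article. For every $x\in\overline{\dom A}$ the problem
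\begin{equation}\label{eq.ext}
w''(z)\in z^{\sigma-1}Aw(z)\ \text{ for a.e. }z>0,\qquad w(0)=x,
\end{equation}
has a unique bounded solution $w\in C([0,\infty);H)\cap H^2_{loc}((0,\infty);H)$. The distance between two bounded solutions is nonincreasing in $z$. If $x\in\dom A$, then $w'(0+)$ exists in $H$.

One sets $\Lambda_sx:=-(2s)^{1-2s}w'(0+)$ whenever this limit exists. The \emph{fractional power} $A^s$ is the set of all pairs $(x,h)$ such that $x_k\to x$ and $\Lambda_sx_k\rightharpoonup h$ for some sequence $(x_k)$. We measure its size by the function
\[
\cM_s(x):=\sup_{z>0}\|w'(z)\|\in[0,\infty],
\]
with $\cM_s:=\infty$ outside $\overline{\dom A}$. Being the Lipschitz constant of $w$, this function is lower semicontinuous on $H$.

The bounded function $\frac12\|w-x_*\|^2$ has the second derivative $\|w'\|^2+\ip{w''}{w-x_*}$, in which both terms are nonnegative. It is therefore convex and nonincreasing, and
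\begin{equation}\label{eq.tail}
\int_z^\infty\big(\|w'\|^2+\ip{w''}{w-x_*}\big)\ud r\le\|w'(z)\|\,\|x-x_*\|\qquad(z>0).
\end{equation}
Estimates of the following type go back to \cite{Ba72,Br72} in the case $s=\frac12$.

\begin{lemma}\label{lem.energy}
Let $w$ be the bounded solution of \eqref{eq.ext}. Then $\|w'\|$ is nonincreasing, with limits $\cM_s(x)$ at $0$ and $0$ at infinity, and
\[
\int_0^\infty z\,\|w''(z)\|^2\ud z\le\frac\sigma2\,\cM_s(x)^2 .
\]
\end{lemma}

\begin{proof}
Put $h:=z^{1-\sigma}w''\in Aw$ and $D:=-\ip h{w'}$. The difference quotients of $h$ and $w$ have a nonnegative inner product. We multiply this product by a test function $\theta\ge0$, integrate, move the difference quotient away from $h$, and pass to the limit. This gives $\int\ip h{(\theta w')'}\le0$, that is,
\[
D'\le-z^{1-\sigma}\|w''\|^2\quad\text{in the sense of distributions.}
\]
Thus $D$ is nonincreasing. Moreover, $(\frac12\|w'\|^2)'=-z^{\sigma-1}D$. If $D$ took a negative value, then $\|w'\|$ would eventually be strictly increasing, in contradiction to \eqref{eq.tail}. Hence $D\ge0$, and the first claim follows. Furthermore, $D(z)\ge\int_z^\infty r^{1-\sigma}\|w''\|^2\ud r$. Multiplying by $z^{\sigma-1}$ and integrating over $(0,\infty)$ yields the inequality.
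\end{proof}

\begin{lemma}\label{lem.domain}
One has $\dom A^s=\{x\in H\st\cM_s(x)<\infty\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.energy}, $\|\Lambda_sx\|=(2s)^{1-2s}\cM_s(x)$ on $\dom\Lambda_s$. By lower semicontinuity, $\cM_s$ is finite on $\dom A^s$.

Conversely, let $\cM_s(x)<\infty$. By Lemma \ref{lem.energy}, there are $z_k\to0$ at which \eqref{eq.ext} holds and such that $z_k\|w''(z_k)\|\to0$. Put $x_k:=w(z_k)$ and $h_k:=z_k^{1-\sigma}w''(z_k)\in Ax_k$, and let $w_k$ be the bounded solution with $w_k(0)=x_k$. By monotonicity, the second derivative of $(\|w_k-x_k\|^2+\varepsilon)^{1/2}$ is at least $-z^{\sigma-1}\|h_k\|$ for every $\varepsilon>0$. Hence,
\[
z\mapsto\|w_k(z)-x_k\|+\frac{z^{\sigma+1}\|h_k\|}{\sigma(\sigma+1)}
\]
is convex. Its slope at $0$, which is $\cM_s(x_k)$, does not exceed its mean slope on $[0,z_k]$. Since $\|w_k(z_k)-w(z_k)\|\le\|x_k-x\|\le z_k\cM_s(x)$, we find $\limsup_k\cM_s(x_k)\le\cM_s(x)$. Therefore a subsequence of $(\Lambda_sx_k)$ converges weakly.
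\end{proof}

For $s=\frac12$, the maps $x\mapsto w(z)$ form a contraction semigroup on $\overline{\dom A}$. Its negative generator is the square root of Barbu and Brezis. By \cite[Chapitres III, IV]{Br73}, the domain of this generator is again $\{\cM_{1/2}<\infty\}$, and for $x$ in this set the right derivative $w'(0)$ exists and has the norm $\cM_{1/2}(x)$. By the semigroup property, $\cM_{1/2}(x)=\sup_{z>0}\|w(z)-x\|/z$.

\subsection{Subgradients}

The next lemma is essentially due to H. Brezis \cite{Br72} and D. Brezis \cite{DBr73}. We include the short proof.

\begin{lemma}\label{lem.subgradient}
Let $A=\partial E$, where $E:H\to[0,\infty]$ is convex and lower semicontinuous, and $E(x_*)=0$. Then $\cM_{1/2}^2=\cN_{1/2,2}^2=2E$.
\end{lemma}

\begin{proof}
As $t$ runs through $(0,\infty)$, the Moreau--Yosida approximation $E_t(x)$ decreases from $E(x)$ to $0$, with derivative $-\frac1{2t^2}\|x-J_tx\|^2$. This is the second equality.

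Let $\cM_{1/2}(x)<\infty$. By the chain rule \cite[Lemme 3.3]{Br73}, $\frac12\|w'\|^2-E(w)$ is constant on $(0,\infty)$. The constant is $0$, since both terms are integrable by \eqref{eq.tail}. Moreover, $E(w(z))\le E(x)+\cM_{1/2}(x)\,z\|w''(z)\|$, and the last term tends to $0$ along a sequence $z_k\to0$. Together with the lower semicontinuity of $E$, this gives $\cM_{1/2}(x)^2=2E(x)$. Finally, if $E(x)<\infty$, then $\cM_{1/2}(x)^2\le\liminf_{t\to0}2E(J_tx)\le2E(x)<\infty$.
\end{proof}

\section{Domains of fractional powers}

In the linear theory, the solution $w$ at the point $z$ is compared with the resolvent at the time $t=z^{1/s}$. In the following proof, the correspondence between $z$ and $t$ depends on the solution itself. This is the origin of the two indices.

\begin{theorem}[Inclusion theorem]\label{thm.incl}
For every $s\in(0,1)$ there is a constant $C_s$ such that, for every maximal monotone operator $A$ which has a zero and for every $x\in H$,
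\[
C_s^{-1}\,\cN_{s,\frac2s}(x)\le\cM_s(x)\le C_s\,\cN_{s,\frac2{1+s}}(x),
\]
and in particular, $\mathcal B_{s,\frac2{1+s}}\subseteq\dom A^s\subseteq\mathcal B_{s,\frac2s}$.
\end{theorem}

\begin{proof}
Put $M:=\cM_s(x)$. If $M=0$, then $0\in Ax$ and all terms vanish. Assume next that $0<M<\infty$. For $j\in\Z$ let
\[
I_j:=[2^j,2^{j+1}],\qquad\delta_j^2:=\int_{I_j}z\|w''\|^2\ud z,\qquad d_j:=\sum_{i\in\Z}2^{-|i-j|/2}\delta_i .
\]
Since $w$ is bounded and not constant, $d_j>0$. Moreover, $\delta_j\le d_j$ and $2^{-1/2}\le d_{j+1}/d_j\le2^{1/2}$. By Young's inequality and Lemma \ref{lem.energy}, $\|d\|_{\ell^2}\lesssim M$. We define
\[
t_j:=\frac{M\,2^{j/s}}{d_j},\qquad\varepsilon_j:=t_j^{-s}\|x-J_{t_j}x\|=M^{-s}\,2^{-j}d_j^s\,\|x-J_{t_j}x\| .
\]
Then $2^{1/2}\le t_{j+1}/t_j\le2^{1/s+1/2}$, so that $\cN_{s,q}(x)\approx\|\varepsilon\|_{\ell^q}$ by \eqref{eq.discrete}.

There is $z\in I_j$ at which \eqref{eq.ext} holds and $\|w''(z)\|\le2^{-j}\delta_j$. Since $\frac1s=1+\sigma$,
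\[
K(x,t_j)\le\|x-w(z)\|+t_jz^{1-\sigma}\|w''(z)\|\lesssim M2^j .
\]
Hence $\varepsilon_j\lesssim M^{1-s}d_j^s$ and $\|\varepsilon\|_{\ell^{2/s}}\lesssim M$. This is the first inequality.

For the second inequality, let $R:=zw'-(w-x)$. Then $R(0+)=0$ and $R'=zw''$. By Lemma \ref{lem.energy} and the Cauchy--Schwarz inequality, $\|R(z)\|=o(z)$ as $z\to0$. A direct computation gives
\[
\frac{\ip{w''}{x-w}}z=\Big(\frac{\|R\|^2}{2z^2}-\frac{\|w'\|^2}2\Big)'+\frac{\|R\|^2}{z^3}.
\]
We integrate this identity and use Lemma \ref{lem.energy} once more in order to obtain
\begin{equation}\label{eq.Msquare}
\frac{M^2}2\le\int_0^\infty\ip{w''}{x-w}^+\,\frac{\mathrm dz}z .
\end{equation}
Let $p:=x-J_tx$. Monotonicity, applied to the pairs $(w,z^{1-\sigma}w'')$ and $(x-p,p/t)$, yields
\[
\ip{w''}{x-w}\le\ip{w''}p+\frac{z^{\sigma-1}}t\ip p{x-w}\le\|x-J_tx\|\,\Big(\|w''\|+\frac{Mz^\sigma}t\Big).
\]
On $I_j$ we choose $t=t_j$. The integral of the last bracket over $I_j$ with respect to $\mathrm dz/z$ is $\lesssim2^{-j}d_j$. Thus, by \eqref{eq.Msquare} and H\"older's inequality,
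\[
M^2\lesssim M^s\sum_j\varepsilon_jd_j^{1-s}\le M^s\,\|\varepsilon\|_{\ell^{2/(1+s)}}\|d\|_{\ell^2}^{1-s}\lesssim M\,\cN_{s,\frac2{1+s}}(x).
\]

It remains to show that $M<\infty$ if $x\in\mathcal B_{s,2/(1+s)}$. For this, we apply the inequality just proved to $J_\lambda x\in\dom A$, use \eqref{eq.approx}, and let $\lambda\to0$.
\end{proof}

\begin{theorem}[Optimality of the indices]\label{thm.opt}
Let $s\in(0,1)$ and $q\in[1,\infty)$.
\begin{enumerate}
\item[(a)] If $q>\frac2{1+s}$, then there is a maximal monotone operator on $\ell^2$ which has a zero and for which $\mathcal B_{s,q}\not\subseteq\dom A^s$.
\item[(b)] If $q<\frac2s$, then there is such an operator for which $\dom A^s\not\subseteq\mathcal B_{s,q}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $0<\eta<\beta$, we construct an operator such that
\begin{equation}\label{eq.goal}
0\in\dom A^s\iff\beta>\tfrac12,\qquad\quad 0\in\mathcal B_{s,q}\iff q(\eta+s\beta)>1 .
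\end{equation}
Then (a) follows with $\beta=\frac12$ and $\eta$ close to $\frac12$, and (b) follows with $\beta>\frac12$ close to $\frac12$ and $\eta$ close to $0$. We prescribe the solution of \eqref{eq.ext} and some values of the resolvent separately, and we check that the two prescriptions are compatible. The constants $C$ below depend only on $s$ and $\beta$.

Let $(e_j)_{j\ge0}$ be the canonical basis, and put
\[
z_j:=2^{-j},\quad\delta_j:=(j+1)^{-\beta},\quad\kappa_j:=(j+1)^{-\eta},\quad b_j:=\sigma\delta_jz_j^{-\sigma},\quad t_j:=z_j/b_j .
\]
The function $g(z):=\int_0^z(1-r^\sigma)^+\ud r$ satisfies $(1-s)\min\{z,1\}\le g(z)\le\min\{z,1\}$. Let
\[
w(z):=\sum_{j\ge0}\delta_jz_j\,g(z/z_j)\,e_j,\qquad b(z):=\sum_{j:\,z_j>z}b_je_j\qquad(z>0).
\]
Then $w$ is bounded, $w(0+)=0$, and $w''=-z^{\sigma-1}b$. All coordinates of $w$ and of $-b$ are nondecreasing in $z$. Hence $\Gamma_1:=\{(w(z),-b(z))\st z>0\}$ is a monotone set.

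Let $m_0\ge1$ be so large that $\kappa_{j+1}b_{j+1}\ge2^{\sigma/2}\kappa_jb_j$ for $j\ge m_0$. Then $(t_j)_{j\ge m_0}$ is decreasing. For $m\ge m_0$ we put
\[
p_m:=\kappa_mz_m\,e_0+\sum_{j\ge m_0}\kappa_jz_j\min\{1,t_m/t_j\}\,e_j .
\]
All coordinates of $p_m$ and of $-p_m/t_m$ are nonincreasing in $m$. Hence $\Gamma_2:=\{(p_m,-p_m/t_m)\st m\ge m_0\}$ is monotone, too. The $j$-th term of the sum is at most $2^{m-j}\kappa_mz_m$ if $j\ge m$, and at most $2^{-\sigma(m-j)/2}\kappa_mz_m$ if $j<m$. Therefore,
\begin{equation}\label{eq.pm}
\kappa_mz_m\le\|p_m\|\le C\kappa_mz_m,\qquad\frac{\|p_m\|^2}{t_m}\le C\kappa_m^2z_mb_m .
\end{equation}

The union $\Gamma_1\cup\Gamma_2$ is monotone if, for all $z>0$ and $m\ge m_0$,
\begin{equation}\label{eq.cross}
\ip{w(z)}{b(z)}+\frac{\|p_m\|^2}{t_m}\le\ip{p_m}{b(z)}+\frac{\ip{w(z)}{p_m}}{t_m}.
\end{equation}
All four terms are nonnegative. Note that $\ip{w(z)}{b(z)}\le\min\{z,1\}\sum_{z_j>z}\delta_jb_j$ and $\sum_{j\le l}\delta_jb_j\le C\delta_lb_l$.

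If $z_{l+1}\le z<z_l$ for some $l\ge m$, then the left hand side of \eqref{eq.cross} is at most
\[
C\,\frac{\delta_l}{\kappa_l}\,\kappa_lz_lb_l+C\kappa_m\,\kappa_mz_mb_m,
\]
while $\ip{p_m}{b(z)}\ge\max\{\kappa_lz_lb_l,\kappa_mz_mb_m\}$. If $z\ge z_m$, then the left hand side is at most
\[
C\Big(\frac{\delta_m}{\kappa_m}+\kappa_m\Big)\min\{z,1\}\,\kappa_mb_m,
\]
while the coordinate $e_0$ alone gives $\ip{w(z)}{p_m}/t_m\ge(1-s)\min\{z,1\}\kappa_mb_m$. Since $\kappa_j\to0$ and $\delta_j/\kappa_j\to0$, the inequality \eqref{eq.cross} holds in both cases if $m_0$ is large enough.

Let $A$ be a maximal monotone extension of $\Gamma_1\cup\Gamma_2$. Then $0\in Aw(1)$, and $w$ is the bounded solution of \eqref{eq.ext} for $x=0$. Hence $\cM_s(0)^2=\sum_j\delta_j^2$. Moreover, $J_{t_m}0=p_m$, and by \eqref{eq.pm},
\[
t_m^{-s}\|p_m\|\approx\kappa_m\delta_m^s=(m+1)^{-\eta-s\beta}.
\]
As $t_{m+1}/t_m\to2^{-1/s}$, the claim \eqref{eq.goal} follows from Lemma \ref{lem.domain} and \eqref{eq.discrete}.
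\end{proof}

\section{Square roots associated with variational inequalities}\label{sec.vi}

Let $\Omega$ be $\R^n$ or a bounded Lipschitz domain in $\R^n$, and let $H=L^2(\Omega)$ and $V=H^1(\Omega)$. By an \emph{elliptic operator} we mean an operator $L:V\to V'$ given by
\[
\ip{Lu}v=\int_\Omega a\nabla u\cdot\nabla v,
\]
where $a\in L^\infty(\Omega;\R^{n\times n})$ and the symmetric part of $a$ is uniformly positive definite. We always write $B:=1+L$. Inequalities in $V'$ are understood by testing with nonnegative functions.

Let $\varphi:V\to(-\infty,\infty]$ be proper, convex and lower semicontinuous, with subgradient $\partial\varphi\subseteq V\times V'$. We say that $\varphi$ is of \emph{order zero} if
\[
\varphi(u-\chi)+\varphi(\hat u+\chi)\le\varphi(u)+\varphi(\hat u)\quad\text{for all }u,\hat u,\chi\in V\text{ with }0\le\chi\le(u-\hat u)^+ .
\]
In this case, the definition of the subgradient shows that
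\begin{equation}\label{eq.zero}
\ip{\xi-\hat\xi}\chi\ge0\quad\text{if }\xi\in\partial\varphi(u),\ \hat\xi\in\partial\varphi(\hat u)\text{ and }0\le\chi\le(u-\hat u)^+ .
\end{equation}

\begin{example}\label{ex.zero}
Every convex function of one real variable satisfies the defining inequality. Hence the following functions, and their sums, are of order zero as soon as they are proper.

(a) The indicator function of $\{u\in V\st\psi_1\le u\le\psi_2\}$, for arbitrary obstacles $\psi_i$ with values in $[-\infty,\infty]$. The inequalities may be imposed almost everywhere, or quasi everywhere on the quasicontinuous representative. Thin obstacles, Signorini conditions and Dirichlet conditions are thus included.

(b) The functions $\int_\Omega j(x,u)$ and $\int_{\partial\Omega}j(x,u)$, where $j\ge0$ is a normal convex integrand. They describe absorption, nonlinear Robin conditions and friction. No growth condition is needed.
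\end{example}

We consider the operator
\[
A:=\{(u,h)\in V\times H\st h-Bu\in\partial\varphi(u)\}.
\]
By the existence theorem for elliptic variational inequalities \cite{Br72b}, $A$ is maximal monotone on $H$ and has a unique zero $u_*$. Replacing $\varphi$ by $\varphi(u_*+\cdot)-\varphi(u_*)+\ip{Bu_*}{\cdot}$ preserves the order zero and amounts to a translation of $A$. It is therefore no restriction to assume that $\varphi$ is \emph{normalized}, that is, $\varphi\ge\varphi(0)=0$. We then put
\[
\cE(u):=\|u\|_V^2+\varphi(u),
\]
and $\cE:=\infty$ on $H\setminus V$. This function is lower semicontinuous on $H$.

\begin{theorem}[Square root theorem]\label{thm.kato}
Let $L$ be an elliptic operator, and let $\varphi$ be normalized and of order zero. Then, for every $u\in H$,
\[
\cM_{1/2}(u)^2\approx\cN_{1/2,2}(u)^2\approx\cE(u),
\]
with constants depending only on $\Omega$ and $L$. In particular, for every $\varphi$ of order zero, normalized or not,
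\[
\dom A^{1/2}=\mathcal B_{1/2,2}=\dom\varphi .
\]
\end{theorem}

\begin{remarks}
(a) For symmetric $a$, the theorem is contained in Lemma \ref{lem.subgradient}. For $\varphi=0$, it is the linear result recalled below, which we use and do not reprove.

(b) By Theorem \ref{thm.opt}, there is no abstract inequality between $\cM_{1/2}$ and $\cN_{1/2,2}$ in either direction. We thus have to compare both functions with $\cE$, and we do this in parallel.
\end{remarks}

From now on, all constants depend only on $\Omega$ and on the elliptic operators involved. They never depend on $\varphi$.

\subsection{Results from the linear theory}

We need two results. First, by \cite{AHLMT02} for $\Omega=\R^n$, by \cite{AuTc03} for Lipschitz domains, and by \eqref{eq.lions}, the part of $B$ in $H$ satisfies
\begin{equation}\label{eq.K}
\dom B^{1/2}=(H,\dom B)_{1/2,2}=V\quad\text{with equivalent norms.}
\end{equation}
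Second, $e^{-tL}$ has a kernel $p_t$ such that
\[
C^{-1}e^{-C|x-y|^2/t}\le v(t)\,p_t(x,y)\le Ce^{-|x-y|^2/(Ct)}\qquad(t>0),
\]
where $v(t)=t^{n/2}$ if $\Omega=\R^n$, and $v(t)=\min\{t,1\}^{n/2}$ if $\Omega$ is bounded. These are Aronson's bounds \cite{Ar67}. For nonsymmetric forms on spaces with volume doubling and Poincar\'e inequalities, see Lierl \& Saloff-Coste \cite{LiSC20}; the Neumann form on $\overline\Omega$ has these two properties \cite{GySC11}. Consequently, for any two elliptic operators $L$, $\tilde L$ and every sufficiently large $c\ge1$,
\begin{equation}\label{eq.G}
0\le e^{-tL}\le C\,e^{-ct\tilde L}\qquad(t>0)
\end{equation}
in the sense of positive operators on $H$.

We write $P_z:=e^{-zB^{1/2}}$ and $R_k:=(1+4^{-k}B)^{-1}$. These operators are averages of the operators $e^{-tL}$ with respect to positive measures which do not depend on $L$. They are positive contractions.

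\subsection{Extensions and potentials}

We work in two settings.

In the \emph{continuous setting}, $Q:=(0,\infty)\times\Omega$ and $\cV:=\{U\in H^1(Q)\st U(0)=0\}$. We put
\[
\cL:=-\partial_z^2+B:H^1(Q)\to\cV',\qquad\|U\|_*:=\sup_{z>0}\frac{\|U(z)\|}z .
\]
The \emph{extension} of $u\in\overline{\dom A}$ is the bounded solution $w$ of \eqref{eq.ext} for $s=\frac12$. Thus $\|w-u\|_*=\cM_{1/2}(u)$. We call $w$ \emph{admissible} if $u\in V$ and $\cM_{1/2}(u)<\infty$. For normalized $\varphi$, one has $\ip{w''}w\ge\ip{Bw}w$, so that admissible extensions belong to $H^1(Q)$ by \eqref{eq.tail}.

In the \emph{discrete setting}, we consider sequences $U=(U_k)_{k\ge0}$, and we put
\[
(\cL U)_k:=(4^k+B)U_k,\qquad\|U\|_*^2:=\sum_{k\ge0}4^k\|U_k\|^2 .
\]
Equations and inequalities are read for each $k$ separately, with $\cV:=V$. The \emph{extension} of $u$ is given by $w_k:=J_{4^{-k}}u$, and it is \emph{admissible} if $u\in V$. For normalized $\varphi$, one has $\|J_tu\|\le\|u\|/(1+t)$. Hence $\|u-J_tu\|\approx\|u\|$ for $t\ge1$, and $\|w-u\|_*\approx\cN_{1/2,2}(u)$ by \eqref{eq.discrete}.

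In both settings, $\ell u$ denotes the extension for $\varphi=0$, that is, $(P_zu)_z$ or $(R_ku)_k$. By \eqref{eq.K},
\begin{equation}\label{eq.linear}
\|\ell u-u\|_*\approx\|u\|_V\qquad(u\in H),
\end{equation}
both sides being infinite if $u\notin V$. An \emph{$L$-potential} is an element $U\in\cV$ such that $\cL U\ge0$. Testing with $U^-$ shows that potentials are nonnegative.

Let $\varphi$ be normalized and of order zero. The \emph{multiplier} of an admissible extension $w$ of $u$ is
\[
\xi:=\cL(\ell u-w)\in\cV' .
\]
It belongs to $\partial\varphi(w)$ for almost every $z$, respectively for every $k$. If $\hat w$ is a second admissible extension for the same $\varphi$, possibly for another elliptic operator, then its multiplier $\hat\xi$ satisfies
\begin{equation}\label{eq.mult}
\ip{\xi-\hat\xi}\chi\ge0\quad\text{for all }\chi\in\cV\text{ with }0\le\chi\le(w-\hat w)^+ .
\end{equation}
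This follows from \eqref{eq.zero}; in the continuous setting one first multiplies $\chi$ by cut-off functions in $z$.

The next lemma is a form of Kato's inequality, with the usual proof.

\begin{lemma}\label{lem.katoineq}
Let $\varphi$ be normalized and of order zero.
\begin{enumerate}
\item[(a)] If $(v,h)\in A$, then $B|v|\le|h|$.
\item[(b)] If $w$, $\hat w$ are admissible extensions of $u$, $\hat u$ for the same $L$, then $\ell((u-\hat u)^+)-(w-\hat w)^+$ is an $L$-potential. In particular, $u\le\hat u$ implies $w\le\hat w$, and $|w-\hat w|\le\ell|u-\hat u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (b), let $d:=w-\hat w$. Let $g:=0$ in the continuous setting and $g:=4^k(u-\hat u)^+$ in the discrete one. Given $0\le\chi\in\cV$, put $\chi_m:=\min\{\chi,md^+\}$. By \eqref{eq.mult}, applied to $\chi_m/m$,
\[
\ip{\cL d^+}{\chi_m}=\ip{\cL d}{\chi_m}\le\ip g\chi .
\]
The left hand side is an integral. The set $\{\chi\ge md^+\}$ contributes a nonnegative amount, by ellipticity. The contribution of $\{\chi<md^+\}$ tends to $\ip{\cL d^+}\chi$ as $m\to\infty$. Hence $\cL d^+\le g$, which is (b). Since $0\in\partial\varphi(0)$, the same argument gives $Bv^\pm\le h^\pm$, and (a) follows.
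\end{proof}

In the discrete setting, the resolvent identity and Lemma \ref{lem.katoineq} yield, for $u\in V$,
\begin{equation}\label{eq.step}
w_{k+1}=J_{4^{-k}}\big(u+3(u-w_{k+1})\big),\qquad|w_{k+1}-w_k|\le3R_k|u-w_{k+1}| .
\end{equation}
We shall have to sum such inequalities.

\begin{lemma}\label{lem.sum}
Let $d=(d_j)_{j\ge0}$ be a sequence in $H$ with $\|d\|_*<\infty$. Put $S_k:=\sum_{j<k}R_jd_j$ and $S:=\lim_kS_k$. Then
\[
\|(S-S_k)_k\|_*+\|(4^{-k}BS_k)_k\|_*+\|S\|_V+\sup_k\|S_k\|_V\lesssim\|d\|_* .
\]
Moreover, $R_kS-S_k=R_ke_k$ for some sequence $e$ with $\|e\|_*\lesssim\|d\|_*$.
\end{lemma}

\begin{proof}
Since $\|R_j\|\le1$ and $\|BR_j\|\le2\cdot4^j$,
\[
2^k\big(\|S-S_k\|+4^{-k}\|BS_k\|\big)\le2\sum_{j\ge0}2^{-|j-k|}\,2^j\|d_j\| .
\]
Young's inequality gives the bound for the first two terms. It also gives the last claim, with $e_k:=S-S_k-4^{-k}BS_k$. Hence $\|\ell S-S\|_*\lesssim\|d\|_*$, and \eqref{eq.linear} yields the bound for $\|S\|_V$. The bound for $\|S_k\|_V$ follows by truncating $d$.
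\end{proof}

\subsection{Comparison of two elliptic operators}

The three lemmas of this subsection hold in both settings. Objects associated with a second elliptic operator $\tilde L$ carry a tilde.

\begin{lemma}[Transfer of potentials]\label{lem.transfer}
For every $L$-potential $U$ there is an $\tilde L$-potential $\tilde U$ such that
\[
\tilde U\ge U,\qquad\tilde\cL\tilde U\ge\cL U,\qquad\|\tilde U\|_*\lesssim\|U\|_* .
\]
\end{lemma}

\begin{proof}
We write $\cL=T+\rho+L$. In the continuous setting, $T=-\partial_z^2$ with the Dirichlet condition and $\rho=1$. In the discrete setting, $T=0$ and $\rho=1+4^k$. For $\theta\in(0,1]$ let $G_\theta:=(T+\theta\rho+L)^{-1}:\cV'\to\cV$. On $L^2$,
\[
G_\theta=\int_0^\infty e^{-\theta\rho t}e^{-tT}e^{-tL}\ud t .
\]
The Dirichlet heat kernel of the half-line is $(4\pi t)^{-1/2}e^{-(z-r)^2/4t}(1-e^{-zr/t})$. Therefore $e^{-tT}\le c^{3/2}e^{-ctT}$ for $c\ge1$. Applying \eqref{eq.G} twice, we find $c$, $C_1$, $C_2\ge1$ such that
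\[
G_1\nu\le C_1\tilde G_{1/c}\,\nu\le C_2\,G_{1/c^2}\,\nu
\]
for all $0\le\nu\in L^2$. By the Hahn--Banach theorem, these $\nu$ are dense in the positive cone of $\cV'$. The inequalities thus hold for $\nu:=\cL U$.

Put $\tilde U:=C_1\tilde G_{1/c}\nu$. Then $\tilde U\ge U$ and $\tilde\cL\tilde U=C_1\nu+(1-\frac1c)\rho\tilde U\ge\nu$. The operators $e^{-tT}e^{-tL}$ are contractive for $\|\cdot\|_*$; in the continuous setting this is because the Dirichlet heat kernel leaves the function $z\mapsto z$ invariant. Hence $\|\theta\rho\,G_\theta U\|_*\le\|U\|_*$. From $G_\theta\nu=U+(1-\theta)\rho\,G_\theta U$ we obtain $\|G_\theta\nu\|_*\le\theta^{-1}\|U\|_*$. The choice $\theta=1/c^2$ completes the proof.
\end{proof}

\begin{lemma}[Majorants for linear extensions]\label{lem.majorant}
For every $u\in V$ there is an $\tilde L$-potential $U$ such that $|\ell u-\tilde\ell u|\le U$ and $\|U\|_*\lesssim\|u\|_V$.
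\end{lemma}

\begin{proof}
Let $\bar u:=e^{-z}u$ in the continuous setting and $\bar u:=u$ in the discrete one. It suffices to majorize $|\ell u-\bar u|$, since the same argument applies to $\tilde\ell u$. By Lemma \ref{lem.transfer}, we may use a potential for any elliptic operator. We take $L_0:=-c\Delta$, where $c$ is chosen by \eqref{eq.G} such that $e^{-tL}\le Ce^{-tL_0}$. Then $P_z\le CP_z^0$ and $R_k\le CR^0_k$.

Given $W\in V$, let $\omega$ be the extension of $W$ for the operator $L_0$ and the indicator function of $\{v\in V\st v\ge W\}$. This problem is symmetric, so that Lemma \ref{lem.subgradient} gives $\|\omega-W\|_*\lesssim\|W\|_V$. The subgradients of the indicator function are nonpositive. Hence $X:=\omega-\ell_0W$ satisfies
\begin{equation}\label{eq.X}
X\ge W-\ell_0W,\qquad\cL_0X\ge0,\qquad\|X\|_*\lesssim\|W\|_V .
\end{equation}
In the continuous setting, the second inequality holds for almost every $z$, and the Lipschitz constant of $X$ is $\lesssim\|W\|_V$. Normalizing the indicator function shows that $X$ is the sum of an element of $H^1(Q)$ and a constant in $V$.

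\emph{The continuous setting.} Let $f:=B^{1/2}u$ and $W:=CB_0^{-1/2}|f|$. By \eqref{eq.K}, $\|W\|_V\lesssim\|u\|_V$. Moreover,
\[
|u-P_zu|\le\int_0^zP_r|f|\ud r\le C\int_0^zP^0_r|f|\ud r=W-P^0_zW\le X(z).
\]
With $X_1:=X-C\ell_0|u|$ it follows that
\[
|\ell u-\bar u|\le e^{-z}X+(1-e^{-z})\,C\ell_0|u|=e^{-z}X_1+C\ell_0|u|=:Y .
\]
We have $Y\in\cV$ and $\|Y\|_*\lesssim\|u\|_V$. Furthermore, $\cL_0Y\ge-g$, where $g:=e^{-z}|2X_1'-X_1|$ satisfies $\|g\|_{L^2(Q)}\lesssim\|u\|_V$. By the spectral theorem, $\cL_0^{-1}$ is bounded from $L^2(Q)$ into $H^2(0,\infty;H)$, so that $\|\cL_0^{-1}g\|_*\lesssim\|u\|_V$. Thus $Y+\cL_0^{-1}g$ is the required potential.

\emph{The discrete setting.} Let $d_j:=3C|u-R_{j+1}u|$. By \eqref{eq.linear}, $\|d\|_*\lesssim\|u\|_V$. We apply Lemma \ref{lem.sum} to $L_0$ and $d$, and we take $W:=S$. By \eqref{eq.step} for $\varphi=0$ and by \eqref{eq.X},
\[
|u-R_ku|\le\sum_{j\ge k}R_j^0d_j=(W-R_k^0W)+R^0_ke_k\le X_k+R^0_k|e_k| .
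\]
The right hand side is an $L_0$-potential with norm $\lesssim\|u\|_V$.
\end{proof}

\begin{lemma}[Comparison of extensions]\label{lem.compare}
Let $\varphi$ be normalized and of order zero. Let $w$ and $\tilde w$ be admissible extensions of the same $u\in V$ for the operators $L$ and $\tilde L$, respectively. Then
\[
\|\tilde w-u\|_*\lesssim\|w-u\|_*+\|u\|_V .
\]
\end{lemma}

\begin{proof}
Denote the right hand side by $N$. The extension of $0$ is $0$. By Lemma \ref{lem.katoineq}, $Z_\pm:=\ell(u^\pm)-w^\pm$ are therefore $L$-potentials. Their sum $Z=\ell|u|-|w|$ satisfies $\|Z\|_*\lesssim N$ by \eqref{eq.linear}. Their difference is $\ell u-w$, so that
\[
|w-\ell u|\le Z,\qquad-\cL Z\le\xi\le\cL Z .
\]
We apply Lemma \ref{lem.transfer} to $Z$ and add the potential from Lemma \ref{lem.majorant}. This gives an $\tilde L$-potential $U$ such that
\[
|w-\tilde\ell u|\le U,\qquad-\tilde\cL U\le\xi\le\tilde\cL U,\qquad\|U\|_*\lesssim N .
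\]
The function $\chi:=(\tilde w-\tilde\ell u-U)^+$ belongs to $\cV$, and $\chi\le(\tilde w-w)^+$. By \eqref{eq.mult},
\[
\ip{\tilde\cL\chi}\chi=-\ip{\tilde\xi+\tilde\cL U}\chi\le-\ip{\xi+\tilde\cL U}\chi\le0 .
\]
Hence $\chi=0$. In the same way, $(\tilde\ell u-U-\tilde w)^+=0$. Thus $|\tilde w-\tilde\ell u|\le U$, and the claim follows from \eqref{eq.linear}.
\end{proof}

\subsection{Proof of the square root theorem}

We have to show that $\|w-u\|_*^2\approx\cE(u)$ in both settings.

\begin{proof}[Proof of the upper bound]
Let first $u\in\dom A$. Its extension $w$ is admissible. By Lemma \ref{lem.subgradient}, its extension $w^0$ for $-\Delta$ and $\varphi$ is admissible, too, and $\|w^0-u\|_*^2\approx\cE(u)$. Lemma \ref{lem.compare} yields
\begin{equation}\label{eq.upper}
\|w-u\|_*^2\lesssim\cE(u).
\end{equation}
For $u\in\dom\varphi$, we test the variational inequality for $J_tu$ with $u$ and obtain
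\begin{equation}\label{eq.Jenergy}
t^{-1}\|J_tu-u\|^2+\ip{BJ_tu}{J_tu-u}+\varphi(J_tu)\le\varphi(u).
\end{equation}
Hence $\cE(J_tu)\lesssim\cE(u)$, and $J_tu\to u$ in $H$ as $t\to0$. By lower semicontinuity, \eqref{eq.upper} extends to $\dom\varphi$.
\end{proof}

\begin{proof}[Proof of the lower bound]
Let $N:=\|w-u\|_*<\infty$. Since $\cE$ is lower semicontinuous, we may assume that $u\in\dom A$. Indeed, in the discrete setting we use \eqref{eq.approx}, and in the continuous setting we replace $u$ by $w(z_k)\in\dom A$ with $z_k\to0$. By Lemmas \ref{lem.subgradient} and \ref{lem.compare},
\[
\cE(u)^{1/2}\lesssim\|w^0-u\|_*\lesssim N+\|u\|_V .
\]
It therefore suffices to prove $\|u\|_V\lesssim N$.

In each setting we shall define a function $0\le S\in V$ with $\|S\|_V\lesssim N$. We then put $v:=|u|+S$, and we let $g$ be the extension of $v$ for the adjoint operator $L^*$ and the indicator function of $\{y\in V\st y\le v\}$. This indicator function is normalized and of order zero, and its subgradients are nonnegative. By \eqref{eq.upper},
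\begin{equation}\label{eq.g}
g\le v,\qquad\|g-v\|_*\lesssim\|v\|_V .
\end{equation}
We shall show that
\begin{equation}\label{eq.dual}
\ip{Bv}v\lesssim N\,\|v\|_V .
\end{equation}
This implies $\|v\|_V\lesssim N$, and hence $\|u\|_V=\|v-S\|_V\lesssim N$.

\emph{The discrete setting.} Let $S_k$ and $S$ be as in Lemma \ref{lem.sum}, with $d_j:=3|u-w_{j+1}|$. By \eqref{eq.step}, the sequence $F_k:=|w_k|+S_k$ increases to $v$. By Lemma \ref{lem.katoineq} (a), $BF_k\le f_k:=4^k|u-w_k|+|BS_k|$. By Lemma \ref{lem.sum},
\[
\|v-F\|_*+\|(4^{-k}f_k)_k\|_*\lesssim N .
\]
By the first part of \eqref{eq.step}, by $g\le v$ and by order preservation, $0\le g_k\le g_{k+1}\le v$. Moreover, $B^*g_k\le4^k(v-g_k)$. As the increments of both sequences are nonnegative,
\begin{align*}
\ip{BF_{k+1}}{g_{k+1}}-\ip{BF_k}{g_k}&=\ip{BF_{k+1}}{g_{k+1}-g_k}+\ip{B^*g_k}{F_{k+1}-F_k}\\
&\le\big(\|f_{k+1}\|+4^k\|v-F_k\|\big)\,\|v-g_k\| .
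\end{align*}
Also $\ip{BF_0}{g_0}\le\|f_0\|\,\|v\|$. Summation, the Cauchy--Schwarz inequality and \eqref{eq.g} give $\ip{BF_k}{g_k}\le CN\|v\|_V$ for all $k$.

By \eqref{eq.Jenergy} and Lemma \ref{lem.sum}, both sequences are bounded in $V$, so that they converge weakly to $v$. By \eqref{eq.Jenergy} again, $\ip{B^*(g_k-v)}{g_k-v}\le\ip{B^*v}{v-g_k}\to0$. Thus $g_k\to v$ strongly in $V$, and \eqref{eq.dual} follows.

\emph{The continuous setting.} Let $f:=|w'(0)|$, so that $\|f\|=N$. Let $S:=B^{-1/2}f=\int_0^\infty P_zf\ud z\ge0$. By \eqref{eq.K}, $\|S\|_V\lesssim N$. For almost every $r>0$, the translate $w(\cdot+r)$ is an admissible extension, and Lemma \ref{lem.katoineq} gives $|w(z+r)-w(z)|\le P_z|w(r)-u|$. Dividing by $r$ and letting $r\to0$, we obtain $|w'(z)|\le P_zf$. Therefore $F:=|w|+\ell S\in H^1(Q)$ satisfies
\[
F(0)=v,\qquad F'\le0,\qquad\|F'(z)\|\le2N,\qquad\cL F\le0,
\]
the last inequality being again a consequence of Lemma \ref{lem.katoineq}. By \eqref{eq.g} and order preservation, $g(\cdot+r)\le g$. Hence $g\in H^1(Q)$ satisfies
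\[
g(0)=v,\qquad g'\le0,\qquad\|g'(z)\|\lesssim\|v\|_V,\qquad(-\partial_z^2+B^*)g\le0 .
\]

Let $0\le\zeta\in C_c^\infty(0,1)$ have integral $1$, let $\zeta_\varepsilon:=\varepsilon^{-1}\zeta(\cdot/\varepsilon)$, and put $F_\varepsilon(z):=\int\zeta_\varepsilon(r)F(z+r)\ud r$. Define $g_\delta$ similarly. These functions belong to $H^m(0,\infty;V)$ for all $m$. They are nonincreasing in $z$, and they satisfy $BF_\varepsilon\le F_\varepsilon''$ and $B^*g_\delta\le g_\delta''$. Hence,
\[
-\ip{BF_\varepsilon}{g_\delta}'=\ip{B^*g_\delta}{-F_\varepsilon'}+\ip{BF_\varepsilon}{-g_\delta'}\le-\ip{F_\varepsilon'}{g_\delta'}' .
\]
Integration over $(0,\infty)$ yields
\begin{equation}\label{eq.rellich}
\ip{BF_\varepsilon(0)}{g_\delta(0)}\le\ip{F_\varepsilon'(0)}{g_\delta'(0)}\le CN\|v\|_V .
\end{equation}
In order to pass to the limit, note that $\ip{Bw}{w-u}\le\varphi(u)+\ip{w''}{w-u}$ almost everywhere. An integration by parts gives
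\[
\int\zeta_\varepsilon\ip{w''}{w-u}\ud z\le N^2\int z\,|\zeta_\varepsilon'(z)|\ud z\le CN^2 .
\]
Thus $\int\zeta_\varepsilon\|w\|_V^2\ud z$ is bounded as $\varepsilon\to0$. The same argument applies to $\ell S$ and to $g$. Consequently, $F_\varepsilon(0)$ and $g_\delta(0)$ are bounded in $V$ and converge weakly to $v$. Letting first $\varepsilon\to0$ and then $\delta\to0$ in \eqref{eq.rellich} proves \eqref{eq.dual}.
\end{proof}

\section{Parabolic variational inequalities}

Let $A$ be as in Section \ref{sec.vi}. For $u_0\in\overline{\dom A}$ and $f\in L^2(0,T;H)$, the problem
\begin{equation}\label{eq.cp}
\dot u+Au\ni f,\qquad u(0)=u_0,
\end{equation}
has a unique mild solution $u\in C([0,T];H)$, which is a strong solution as soon as it is absolutely continuous \cite[Chapitre III]{Br73}. If $a$ is symmetric and $u_0\in\dom\varphi$, then $\dot u\in L^2(0,T;H)$ by \cite[Th\'eor\`eme 3.6]{Br73}. For nonsymmetric $a$, the general theory provides strong solutions under the much stronger assumptions that $u_0\in\dom A$ and that $f$ has bounded variation \cite[Proposition 3.3]{Br73}; see also \cite{Br72b}. The following theorem removes the difference between the two cases. Its proof combines Theorem \ref{thm.kato} with the method of half derivatives in time, which is known for linear equations from Kaplan \cite{Kp66} and Dier \& Zacher \cite{DiZa17}.

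\begin{theorem}[Maximal regularity]\label{thm.mr}
Let $L$ be an elliptic operator, and let $\varphi$ be normalized and of order zero. The mild solution of \eqref{eq.cp} belongs to $H^1(0,T;H)$ if and only if $u_0\in\dom\varphi$. In this case,
\[
\int_0^T\|\dot u\|^2\ud t+\sup_{t\in[0,T]}\cE(u(t))\lesssim\cE(u_0)+\int_0^T\|f\|^2\ud t .
\]
\end{theorem}

\begin{proof}
We extend $f$ by $0$ and solve on $(0,\infty)$. Assume first that $u_0\in\dom A$ and $f\in C_c^\infty((0,\infty);H)$. Then $u$ is a Lipschitz continuous strong solution. Since $A-I$ is monotone and $0\in A0$, both $u$ and $\dot u$ decay exponentially. We put $h:=f-\dot u$, and we extend both functions to negative times by
\[
u(-t):=J_tu_0,\qquad h(-t):=\frac{u_0-J_tu_0}t\qquad(t>0).
\]
Then $h\in Au$ almost everywhere on $\R$. By \eqref{eq.KJ}, by $\|J_tu_0\|\le\|u_0\|/(1+t)$ and by Theorem \ref{thm.kato}, we have $u\in H^1(\R;H)$ and $h\in L^2(\R;H)$, and $F:=\dot u+h$ satisfies
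\[
\|F\|_{L^2}^2\le\|f\|_{L^2}^2+4\,\cN_{1/2,2}(u_0)^2\lesssim\|f\|^2_{L^2}+\cE(u_0).
\]
Moreover, $\cE(u)\lesssim\ip hu$ is integrable on $\R$.

For $r>0$ one has $\|u(\cdot+r)-u\|_V^2\lesssim\ip{h(\cdot+r)-h}{u(\cdot+r)-u}$. We integrate over $\R$, apply Plancherel's theorem, and integrate with respect to $r^{-2}\ud r$. As $\operatorname{Re}\ip{i\tau\hat u}{\hat u}=0$, we obtain
\[
\Theta:=\int_\R|\tau|\,\|\hat u\|_V^2\ud\tau\lesssim\int_\R|\tau|\operatorname{Re}\ip{\hat h}{\hat u}\ud\tau=\int_\R|\tau|\operatorname{Re}\ip{\hat F}{\hat u}\ud\tau\le\|F\|_{L^2}\|\dot u\|_{L^2}.
\]
Next, we test $h-Bu\in\partial\varphi(u)$ with $u(\cdot-r)$ and integrate. The terms containing $\varphi$ cancel, so that
\[
\int_\R\ip h{u(\cdot-r)-u}\ud t\le\int_\R\ip{Bu}{u(\cdot-r)-u}\ud t\le Cr\,\Theta .
\]
Hence $-\int\ip h{\dot u}\le C\Theta$, and $\|\dot u\|^2_{L^2}=\int\ip{F-h}{\dot u}\lesssim\|F\|_{L^2}\|\dot u\|_{L^2}$. This is the estimate for $\dot u$, on the whole half-line. It extends to $u_0\in\dom\varphi$ and $f\in L^2$ by approximation, using \eqref{eq.Jenergy}.

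Finally, for every strong solution, every $t_0\ge0$ and almost every $t>0$,
\[
\frac{K(u(t_0),t)}t\le\frac1t\int_{t_0}^{t_0+t}\|\dot u\|\ud r+\|(f-\dot u)(t_0+t)\| .
\]
Hardy's inequality and Theorem \ref{thm.kato} give the estimate for $\cE(u(t_0))$. The same inequality, for $t_0=0$ and $t<T$, shows that $u\in H^1(0,T;H)$ implies $u_0\in\mathcal B_{1/2,2}=\dom\varphi$.
\end{proof}

\paragraph{\bf Application.} Let $\Omega$ be a bounded Lipschitz domain, let $a$ be as above, and let $\psi_1$, $\psi_2$ be measurable functions such that
\[
\mathcal K:=\{v\in H^1_0(\Omega)\st\psi_1\le v\le\psi_2\text{ a.e.}\}
\]
is nonempty. The double obstacle problem asks for $u(t)\in\mathcal K$ with $u(0)=u_0$ and
\begin{equation}\label{eq.obstacle}
\int_\Omega(\partial_tu-f)(v-u)+\int_\Omega a\nabla u\cdot\nabla(v-u)\ge0\quad\text{for all }v\in\mathcal K .
\end{equation}
This is the Cauchy problem for $A-I$, where $\varphi$ is the indicator function of $\mathcal K$. Its mild solution solves \eqref{eq.cp} with the right hand side $f+u$. By Example \ref{ex.zero} and Theorem \ref{thm.mr}, applied after normalization, we arrive at the following result. It requires neither symmetry or continuity of $a$ nor any regularity of the obstacles.

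\begin{corollary}
Let $f\in L^2((0,T)\times\Omega)$, and let $u_0$ belong to the closure of $\mathcal K$ in $L^2(\Omega)$. Then the mild solution of \eqref{eq.obstacle} satisfies
\[
\partial_tu\in L^2((0,T)\times\Omega)
\]
if and only if $u_0\in\mathcal K$. In this case, $u$ is bounded with values in $H^1_0(\Omega)$, and \eqref{eq.obstacle} holds for almost every $t$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Ar67} D.~G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. \textbf{73} (1967), 890--896.

\bibitem{AHLMT02} P.~Auscher, S.~Hofmann, M.~Lacey, A.~McIntosh and Ph.~Tchamitchian, \emph{The solution of the Kato square root problem for second order elliptic operators on $\R^n$}, Ann. of Math. (2) \textbf{156} (2002), 633--654.

\bibitem{AuTc03} P.~Auscher and Ph.~Tchamitchian, \emph{Square roots of elliptic second order divergence operators on strongly Lipschitz domains: $L^2$ theory}, J. Anal. Math. \textbf{90} (2003), 1--12.

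\bibitem{Ba20} J.~Bailey, \emph{The Kato square root problem for divergence form operators with potential}, J. Fourier Anal. Appl. \textbf{26} (2020).

\bibitem{Ba72} V.~Barbu, \emph{A class of boundary problems for second order abstract differential equations}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{19} (1972), 295--319.

\bibitem{BEH20} S.~Bechtel, M.~Egert and R.~Haller-Dintelmann, \emph{The Kato square root problem on locally uniform domains}, Adv. Math. \textbf{375} (2020), 107410.

\bibitem{BeRo26} S.~Bechtel and A.~Ros\'en, \emph{The Kato square root estimate with Robin boundary conditions}, arXiv:2601.04678.

\bibitem{DBr73} D.~Brezis, \emph{Classes d'interpolation associ\'ees \`a un op\'erateur monotone}, C. R. Acad. Sci. Paris S\'er. A \textbf{276} (1973), 1553--1556.

\bibitem{Br72} H.~Brezis, \emph{\'Equations d'\'evolution du second ordre associ\'ees \`a des op\'erateurs monotones}, Israel J. Math. \textbf{12} (1972), 51--60.

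\bibitem{Br72b} H.~Brezis, \emph{Probl\`emes unilat\'eraux}, J. Math. Pures Appl. (9) \textbf{51} (1972), 1--168.

\bibitem{Br73} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CSS22} R.~Chill, P.~Sharma and S.~Srivastava, \emph{Real interpolation of functions with applications to accretive operators on Banach spaces}, arXiv:2206.13400.

\bibitem{DiZa17} D.~Dier and R.~Zacher, \emph{Non-autonomous maximal regularity in Hilbert spaces}, J. Evol. Equ. \textbf{17} (2017), 883--907.

\bibitem{GySC11} P.~Gyrya and L.~Saloff-Coste, \emph{Neumann and Dirichlet heat kernels in inner uniform domains}, Ast\'erisque \textbf{336} (2011).

\bibitem{HHL19} D.~Hauer, Y.~He and D.~Liu, \emph{Fractional powers of monotone operators in Hilbert spaces}, Adv. Nonlinear Stud. \textbf{19} (2019), 717--755; arXiv:1805.00134.

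\bibitem{Kp66} S.~Kaplan, \emph{Abstract boundary value problems for linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{20} (1966), 395--419.

\bibitem{Ka61} T.~Kato, \emph{Fractional powers of dissipative operators}, J. Math. Soc. Japan \textbf{13} (1961), 246--274.

\bibitem{LiSC20} J.~Lierl and L.~Saloff-Coste, \emph{Parabolic Harnack inequality for time-dependent non-symmetric Dirichlet forms}, J. Math. Pures Appl. (9) \textbf{140} (2020), 1--66; arXiv:1205.6493.

\bibitem{Li62} J.-L. Lions, \emph{Espaces d'interpolation et domaines de puissances fractionnaires d'op\'erateurs}, J. Math. Soc. Japan \textbf{14} (1962), 233--241.

\bibitem{Mc72} A.~McIntosh, \emph{On the comparability of $A^{1/2}$ and $A^{*1/2}$}, Proc. Amer. Math. Soc. \textbf{32} (1972), 430--434.

\end{thebibliography}

\end{document}
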